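\documentclass[onecolumn,amsfonts,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Finite-Size Entanglement Entropy of Free-Fermion Ladders:\\
Proof of the Scaling Law and the Prefactor for Immersed Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Xavier and Ramos conjectured a finite-size formula for the entanglement entropy of a block in the corner of a critical ladder. They left open the prefactor of the logarithm for a block immersed in the middle. We settle both questions for free fermions. For periodic finite-range ladders, with or without pairing, we prove an expansion of the von Neumann entropy that includes the constant term and has a vanishing error. It holds for any set of legs, any fixed number of intervals and any fixed shape of the cuts, and it extends to open ladders with nearest-neighbor hopping. Corner blocks obey the conjectured law, including its oscillations. Immersed blocks have the same dependence on the chord length, with a different prefactor that we give exactly. For $M$ adjacent legs of a wide $N$-leg hopping ladder with $N_{gl}$ gapless branches, this prefactor is $\frac13N_{gl}[(M/N)^2+o(1)]$.
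\end{abstract}

\maketitle

\emph{Introduction.} The entanglement entropy (EE) $S=-\Tr\rho_{\cA}\ln\rho_{\cA}$ of a region $\cA$ is a standard probe of quantum criticality. In many ground states it is proportional to the boundary of $\cA$ \cite{area}, but a Fermi surface multiplies this area law by a logarithm \cite{fermi,LSS}. For a block of $\ell$ sites in a critical ring of length $L$ and central charge $c$, conformal field theory predicts \cite{cft}
\begin{equation}
S=\frac c3\ln\Delta(\ell)+\mathrm{const},\qquad
\Delta(x)=\frac L\pi\Big|\sin\frac{\pi x}{L}\Big| .
\label{chord}
\end{equation}

Ladders of $N$ legs and $L$ rungs lie between one and two dimensions. For the first $\ell$ sites of a ladder, counted rung by rung from a corner, Xavier and Ramos \cite{XR} conjectured that
\begin{equation}
S(\ell)=AN+B+\frac{cN_{gl}}{3\eta_x}\ln\frac{\sin(\pi\ell/NL)}{\sin(\pi/L)}
+\sum_{j=1}^{[N/2]}a_j\cos\frac{2\pi\ell j}{N}.
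\label{conj}
\end{equation}
Here $N_{gl}$ counts the gapless branches, and $\eta_x=1$ (2) for periodic (open) legs. Their evidence came from fits for free-fermion, Heisenberg and Ising ladders. They also asked for the prefactor of the logarithm when $\cA$ is immersed in the middle of the ladder.

The closest analytic results concern infinite or semi-infinite systems. Fisher--Hartwig asymptotics \cite{Basor} give the EE of single chains \cite{JK,KM,FC}, and were applied to fragments of ladders by Ares \emph{et al.} \cite{Ares14}. A general ladder leads to a matrix symbol with jumps. For Wiener--Hopf operators with such symbols, the logarithmic term is due to Widom \cite{Widom}. Bollmann and M\"uller \cite{BM} proved it for the entropy function, with an error $o(\ln\ell)$ in one dimension. Basor, Ehrhardt and Virtanen \cite{BEV} obtained the block Toeplitz determinants together with their constant, confirming the exponent proposed in Ref.~\cite{Ares18}. Their theorem is for a fixed spectral parameter outside the spectrum, whereas the EE needs control up to the spectral edges. For several intervals, the field-theory formula \cite{CFH} has been proved for the mutual information in the continuum \cite{LX}, and a lattice version was conjectured in Ref.~\cite{AEF}. Below we obtain the EE itself, up to a vanishing error, for matrix symbols on a \emph{finite} ladder. We know of no earlier theorem that does this.

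We consider a quadratic, finite-range Hamiltonian that is translation invariant along the legs. Let $\mathcal H(k)$ be its Bloch matrix, with the chemical potential included, and put $c=1$. If there is pairing, $\mathcal H(k)$ is the Bogoliubov--de Gennes matrix, each site carries two indices, and $c=1/2$. The allowed momenta are $k=(2\pi j+\vartheta)/L$, where $\vartheta$ is a boundary twist. We assume that $\det\mathcal H(k)\neq0$ at these momenta, so that the ground state is unique.

Let $P(k)$ project onto the negative eigenvalues of $\mathcal H(k)$. By Rellich's theorem \cite{Kato}, the eigenvalues and eigenvectors can be chosen analytic in real $k$. Hence $P$, extended by continuity wherever possible, is analytic apart from jumps on a finite set $\Gamma=\{k_1,\dots,k_m\}$, and $P(k_r+0)$ commutes with $P(k_r-0)$. The number of gapless branches is half the number of Fermi-level crossings,
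\[
N_{gl}=\tfrac12\sum_r\mathrm{rank}\,[P(k_r+0)-P(k_r-0)] .
\]

Our regions are $\cA=(X\times Y)\cup D$. Here $Y$ is a set of legs, and $X$ consists of $p\ge1$ intervals of rungs. The intervals end at cuts $x_1<\dots<x_{2p}$, located on bonds, and $d$ is the smallest distance between two cuts on the ring. The set $D$ is a union of fixed finite patterns of extra sites, one attached to each cut. An incomplete rung is an example. Let $G(k)$ be the restriction of $P(k)$ to $Y$, let $h(t)=-t\ln t-(1-t)\ln(1-t)$, and put
\[
s_L=\frac1L\sum_k\tr h(G(k)),\qquad
\Lambda=-\sum_{a<b}(-1)^{a-b}\ln\Delta(x_a-x_b).
\]
For one interval of $n$ rungs, $\Lambda=\ln\Delta(n)$. For real $\lambda$ let $\phi(k)=1+(e^\lambda-1)G(k)$. The eigenvalues $z_{r,i}$ of $\phi(k_r+0)^{-1}\phi(k_r-0)$ are positive, and we define
\begin{equation}
\Omega(\lambda)=\frac1{4\pi^2}\sum_{r,i}\ln^2z_{r,i},\qquad
\kappa=\int_{-\infty}^{\infty}\frac{\Omega(\lambda)\,d\lambda}{4\sinh^2(\lambda/2)} .
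\label{kappa}
\end{equation}

\textbf{Theorem 1.} \emph{Fix the model, $Y$, $p$ and the patterns. There are constants $b$ and $\epsilon>0$ such that, for large $d$,}
\begin{equation}
S=c\,\big[\,s_L|X|+\kappa\Lambda+b\,\big]+O(d^{-\epsilon}\ln L),
\label{main}
\end{equation}
\emph{uniformly in $L$, in $\vartheta$ and in the positions of the cuts.}

The error decays as a power of $L$ whenever $d\ge L^\delta$ with fixed $\delta>0$. The term $s_L|X|$ is the area law of the sides of $\cA$ that run along the legs. We first prove Theorem 1 and extend it to open ladders (Theorem 2). We then derive Eq.~(\ref{conj}) and evaluate $\kappa$ for immersed blocks (Theorem 3).

\bigskip
\emph{Periodic Ladders.} The correlation matrix method \cite{Peschel} gives $S=c\,\Tr h(P_{\cA})$, where $P_{\cA}$ is the restriction of $P$ to $\cA$. We use a form of the relation between the EE and counting statistics \cite{KL},
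\begin{equation}
h(t)=\int_{-\infty}^\infty\frac{f_\lambda(t)\,d\lambda}{4\sinh^2(\lambda/2)},\qquad
f_\lambda(t)=\ln(1-t+te^\lambda)-\lambda t .
\label{rep}
\end{equation}
It holds because both sides vanish at $t=0,1$ and have second derivative $-1/[t(1-t)]$. Thus $S/c-s_L|X|$ is the integral, with the weight in Eq.~(\ref{rep}), of
\[
F(\lambda)=\Tr f_\lambda(P_{\cA})-\frac{|X|}{L}\sum_k\tr f_\lambda(G(k)).
\]

Below, $C$ and $\gamma\le1$ are positive constants independent of $\lambda$, $L$, $\vartheta$ and the positions of the cuts. The letter $K$ stands for $Ce^{C|\lambda|}$. All three may change from line to line. For every twist whose momenta avoid $\Gamma$, we will show that
\begin{align}
F(\lambda)&=\Omega(\lambda)\Lambda+b(\lambda)+O(Kd^{-\gamma}),\label{fine}\\
|F(\lambda)|&\le C\lambda^2e^{3|\lambda|/4}\ln L ,\label{rough}
\end{align}
with $b(\lambda)$ independent of $L$, $\vartheta$ and the positions of the cuts. It is essential that $\gamma$ does not depend on $\lambda$.

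By a \emph{symbol} we mean a matrix function $g(k)$ that is $C^2$ away from $\Gamma$, with $g$, $g'$ and $g''$ bounded by $K$. We call it \emph{positive} if $g\ge K^{-1}$. It acts on the ring through the kernel $g_L(x)=L^{-1}\sum_ke^{ikx}g(k)$, and on the infinite ladder through the corresponding integral $g_\infty(x)$. For $|x|\le L/2$,
\begin{equation}
|g_L(x)|\le\frac{K}{1+|x|},\qquad
|g_L(x)|\le\frac{K}{(1+|x|)^2}\ \text{ if $g$ is continuous},\qquad
|g_L(x)-g_\infty(x)|\le\frac{K(1+|x|)}{L}.
\label{kernel}
\end{equation}
The first two bounds follow by summing by parts once or twice, and they also hold for $g_\infty$. The third is the error of a Riemann sum.

Let $\chi$ project onto the rungs in $X$, and let $\bar\chi=1-\chi$. For a positive symbol $\Phi$, let $T(\Phi)$ be $\chi\Phi\chi$ acting on the range of $\chi$. Let $R$ be its inverse, extended by zero.

We first compare the ring with a half-line. Put the origin next to the cut $a$, and let $E_\rho$ project onto $|x|\le\rho$. On the infinite ladder, let $\chi_a$ project onto the half-line that agrees with $X$ near this cut. If $W$ is an operator built from $\chi$, write $W_a$ for the same operator built from $\chi_a$. The map $\iota$ takes a vector on the infinite ladder, keeps its part in $|x|\le d/3$, and copies that part to the ring. Note that $\chi\iota=\iota\chi_a$.

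\medskip
\textbf{Lemma 1.} \emph{Let $W$ be a product of a fixed number of factors $\chi$, $\bar\chi$, $R$ and symbols. For all $\rho,\rho'\ge1$,}
\begin{equation}
\|(1-E_{\rho'})W_aE_\rho\|\le K\rho\,\rho'^{-\gamma},\qquad
\|(W\iota-\iota W_a)E_\rho\|\le K\rho\,d^{-\gamma}.
\label{local}
\end{equation}

\emph{Proof.} Every factor has norm at most $K$. If $W$ and $W'$ obey Eq.~(\ref{local}), then so does $WW'$, with exponent $\gamma^2/2$. For the first bound, insert $E_s+(1-E_s)$ with $s=\rho'^{\gamma/2}$ between the two factors. For the second, write
\[
WW'\iota-\iota W_aW_a'=W(W'\iota-\iota W'_a)+(W\iota-\iota W_a)W'_a ,
\]
and make the same insertion in the last term, with $s=d^{\gamma/2}$. It therefore suffices to treat single factors.

The claim is immediate for $\chi$ and $\bar\chi$. For a symbol, the first bound is trivial if $\rho'<2\rho$. Otherwise Eq.~(\ref{kernel}) bounds the Hilbert--Schmidt norm by $K(\rho/\rho')^{1/2}$, on the line and also on the ring. For the second bound put $s=d^{1/3}$. We may assume $\rho\le s$. The rows with $|x|>s$ contribute at most $K\rho s^{-1/2}$. The other rows contribute at most $Ks^2/L$, by the last bound in Eq.~(\ref{kernel}).

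For $R_a$ we use the Wiener--Masani factorization \cite{WM}. A matrix function with $K^{-1}\le\Phi\le K$ can be written as $\Phi=U^\dagger U$, where $U$ and $U^{-1}$ are bounded matrix functions that preserve the range of $\chi_a$. Then $\|U^{-1}\|\le K$ and $R_a=U^{-1}\chi_a(U^\dagger)^{-1}$.

Let $\zeta=E_\rho\zeta$ be a unit vector and put $v=R_a\zeta$. The operator $(U^\dagger)^{-1}$ spreads supports only in the direction leading out of the half-line. So $\chi_a(U^\dagger)^{-1}\zeta$ is supported in $|x|\le\rho$, and the Fourier transform of $v$ obeys $\sup_k|\hat v(k)|\le K\rho^{1/2}$. With $\Phi^\alpha(k)=\Phi(k+\alpha)$ we have
\[
\chi_a\Phi\,(e^{i\alpha x}-1)v=e^{i\alpha x}\chi_a(\Phi^\alpha-\Phi)v+(e^{i\alpha x}-1)\chi_a\zeta .
\]
For $0\le\alpha\le2$, the $L^2$ norm of $\Phi^\alpha-\Phi$ is at most $K\alpha^{1/2}$. The last term has norm at most $\min(2,\alpha\rho)$. Applying $R_a$ gives $\|(e^{i\alpha x}-1)v\|^2\le K\alpha\rho$. The average of $|e^{i\alpha x}-1|^2$ over $0\le\alpha\le2/\rho'$ is at least 1 when $|x|\ge\rho'$. Hence $\|(1-E_{\rho'})v\|^2\le K\rho/\rho'$, which is the first bound.

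The second bound for $R$ follows from the identity $R\iota-\iota R_a=-R(\Phi\iota-\iota\Phi)R_a$, by inserting $E_s+(1-E_s)$ before $R_a$ as above. $\square$

\medskip
Next we show that the quantity
\[
\mathcal L(\Phi)=\ln\det T(\Phi)-\frac{|X|}L\sum_k\ln\det\Phi(k)
\]
changes only by a constant under suitable deformations. This plays the role of the localization theorems of Refs.~\cite{Basor,BEV}. A related decoupling of the ends, for rapidly decaying kernels, appears in Ref.~\cite{KR}. From now on, a ``constant'' may depend on $\lambda$ but not on $L$, $\vartheta$ or the positions of the cuts.

\medskip
\textbf{Lemma 2.} \emph{Let $\Phi_\tau$ be a path of positive symbols with $\partial_\tau\Phi=\Phi\Xi+\Xi^\dagger\Phi$, where the symbols $\Xi_\tau$ are continuous in $k$ and all bounds are uniform in $\tau$. Then $\partial_\tau\mathcal L(\Phi_\tau)$ is a $\tau$-dependent constant plus $O(Kd^{-\gamma})$.}

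\emph{Proof.} We have $\partial_\tau\ln\det T=2\,\mathrm{Re}\,\Tr R\Phi\Xi\chi$, and
\begin{equation}
R\Phi\Xi\chi=\chi\Xi\chi+W,\qquad W=R\Phi\bar\chi\,\Xi\chi .
\label{W}
\end{equation}
The term $\chi\Xi\chi$ cancels the derivative of the sum over $k$ exactly. Since $\Xi$ is continuous, a column of $W$ at distance $u$ from the nearest cut has norm at most $Ku^{-3/2}$. The same holds for $W_a$. Use this bound for $u>\rho$, and Lemma 1 for $u\le\rho$. This gives
\[
\Tr W=\sum_a\Tr W_a+O(K\rho^{-1/2}+K\rho^2d^{-\gamma}).
\]
The traces $\Tr W_a$ converge absolutely and are constants. Take $\rho=d^{\gamma/3}$. $\square$

\medskip
The chord length comes from one symbol that is exactly solvable on the ring.

\medskip
\textbf{Lemma 3.} \emph{Let $\psi(k)=e^{\omega(k-k_r)}$ for $k_r<k<k_r+2\pi$, where $\omega$ is real and $|\omega|\le|\lambda|/2\pi$. Then $\mathcal L(\psi)=\omega^2\Lambda+\mathrm{const}+O(K/d)$.}

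\emph{Proof.} Assume $\omega\ne0$. Let $k_0$ be the first allowed momentum after $k_r$, and put $q=e^{2\pi\omega/L}$. A geometric sum gives
\[
\psi_L(x)=\psi_L(0)\,e^{ik_0x}\frac{1-q}{1-qe^{2\pi ix/L}} .
\]
Up to diagonal factors, $T(\psi)$ is therefore a Cauchy matrix. Cauchy's determinant formula yields
\[
\ln\det T(\psi)=|X|\ln\psi_L(0)-\frac12\sum_{x\ne y\in X}v_L(x-y),\qquad
v_L(j)=\ln\Big[1+\frac{\sinh^2(\pi\omega/L)}{\sin^2(\pi j/L)}\Big].
\]
This also holds when $X$ is the whole ring, where the left side is $\sum_k\ln\psi(k)$. Subtracting $|X|/L$ times that identity, we find exactly
\begin{equation}
\mathcal L(\psi)=\frac12\sum_{x\in X,\;y\notin X}v_L(x-y).
\label{cauchy}
\end{equation}

Let $\varphi(j)=\ln\Delta(j)$ on the ring, with $\varphi(0)=0$, and put $u_L(j)=2\varphi(j)-\varphi(j+1)-\varphi(j-1)$. Summing by parts in $x$ and in $y$ gives $\frac12\sum_{x\in X,y\notin X}u_L(x-y)=\Lambda$. For $2\le j\le L/2$ we have $u_L(j)=-\ln[1-\Delta(1)^2/\Delta(j)^2]$. Expanding the logarithms and using $\Delta(j)^{-2}=j^{-2}+O(L^{-2})$, we see that $e_L=v_L-\omega^2u_L$ obeys
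\[
|e_L(j)|\le Kj^{-4},\qquad |e_L(j)-e_\infty(j)|\le KL^{-2}\qquad(1\le j\le L/2).
\]
At most $2pj$ pairs in Eq.~(\ref{cauchy}) are at distance $j$, and exactly $2pj$ if $j<d$. Splitting the sum at $j=d^{1/2}$ shows that $e_L$ contributes $p\sum_{j\ge1}je_\infty(j)+O(K/d)$. $\square$

\medskip
\emph{Proof of Eq.~(\ref{fine}).} The jumps at different Fermi points need not commute, so we move each of them to its own copy of the legs $Y$.

Diagonalize the two positive forms at $k_r$ simultaneously:
\[
\phi(k_r+0)=V_r^\dagger V_r,\qquad \phi(k_r-0)=V_r^\dagger e^{2\pi\omega_r}V_r .
\]
Here $\omega_r$ is diagonal, with entries $(\ln z_{r,i})/2\pi$. Since $\phi$ lies between $1$ and $e^\lambda$, we have $|\ln z_{r,i}|\le|\lambda|$. Put $\psi_r(k)=V_r^\dagger e^{\omega_r(k-k_r)}V_r$ for $k_r<k<k_r+2\pi$. This positive symbol jumps only at $k_r$, where it has the same two limits as $\phi$. The matrices $V_r$ cancel in $\mathcal L$. By Lemma 3,
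\begin{equation}
\mathcal L(\Phi_2)=\Omega\Lambda+\mathrm{const}+O(K/d),\qquad
\Phi_2=1\oplus\psi_1\oplus\dots\oplus\psi_m .
\label{model}
\end{equation}

Label these copies by $0,1,\dots,m$. We join $\Phi_0=\phi\oplus1\oplus\dots\oplus1$ to $\Phi_2$ in two steps. Choose a smooth even bump $\theta$ with $\theta(0)=1$, so narrow that the functions $\theta(k-k_r)$ have disjoint supports. For $0\le\tau\le1$ set
\[
\Phi_\tau=e^{-\tau\Xi}\Phi_0e^{\tau\Xi},\qquad
\Xi(k)=\frac\pi2\sum_r\theta(k-k_r)\big(|0\rangle\langle r|-|r\rangle\langle0|\big).
\]
The generator $\Xi$ is smooth and anti-Hermitian, so Lemma 2 applies. At $k_r$ the rotation $e^\Xi$ exchanges the copies $0$ and $r$, up to a sign. Thus $\Phi_1(k_r\pm0)$ equals $\phi(k_r\pm0)$ on copy $r$, and 1 on the other copies.

For $1\le\tau\le2$, interpolate linearly between $\Phi_1$ and $\Phi_2$. This path is positive, and its generator is $\Xi=\frac12\Phi_\tau^{-1}(\Phi_2-\Phi_1)$. At $k_r\pm0$ all the matrices involved are block diagonal. Block $r$ of $\Phi_2-\Phi_1$ vanishes there, and the other blocks of $\Phi_1$ and $\Phi_2$ do not jump. So $\Xi$ is continuous, and Lemma 2 applies again. Hence $\mathcal L(\phi)=\mathcal L(\Phi_0)$ has the form (\ref{model}), with error $O(Kd^{-\gamma})$. For empty $D$ we have $F=\mathcal L(\phi)$, because the terms linear in $G$ cancel.

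Adding $D$ changes $F$ by $\ln\det\Sigma-\lambda\Tr P_D$. Here the Schur complement $\Sigma$ is the restriction to $D$ of $e^{\lambda P}-e^{\lambda P}Re^{\lambda P}$, with $R=T(\phi)^{-1}$ extended by zero. Lemma 1 gives
\begin{equation}
\Sigma=\textstyle\bigoplus_a\Sigma_a+O(Kd^{-\gamma}),
\label{schur}
\end{equation}
where $\Sigma_a$ is the Schur complement for the half-line with the pattern of cut $a$. These matrices have fixed size. They are Schur complements of operators lying between $e^{-|\lambda|}$ and $e^{|\lambda|}$, so they obey the same bounds. Therefore $\ln\det\Sigma$ is a constant plus $O(Kd^{-\gamma})$. Finally, $\Tr P_D$ is a constant plus $O(1/L)$. $\square$

\medskip
\emph{Proof of Eq.~(\ref{rough}).} We first show that the singular values $\sigma_1\ge\sigma_2\ge\cdots$ of $\chi G\bar\chi$ obey
\begin{equation}
\sum_j\sigma_j^{3/4}\le C\ln L .
\label{schatten}
\end{equation}
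Bounds of this type are also used in Refs.~\cite{LSS,BM}.

With a smooth partition of unity, split $G$ into pieces $g$ that each jump at no more than one point $k_r$. Then $(e^{i(k-k_r)}-1)g(k)$ is continuous. Multiply row $x$ of $\chi g\bar\chi$ by $e^{-ik_rx}$. By Eq.~(\ref{kernel}), consecutive rows at distance $u$ from the complement of $X$ now differ by at most $Cu^{-3/2}$ in norm.

Given an integer $n\ge1$, divide each half of each interval into cells $u_0\le u\le u_0(1+1/n)$. There are at most $Cn\ln L$ cells. Replace every row by the first row of its cell. The error in that row is at most $Cn^{-1}u^{-1/2}$. Adding the pieces, we approximate $\chi G\bar\chi$ by a matrix of rank at most $n\nu$, where $\nu=\lceil C\ln L\rceil$. The squared Hilbert--Schmidt error is at most $C\nu/n^2$. Thus $\sum_{j>n\nu}\sigma_j^2\le C\nu/n^2$, and so $\sigma_{2n\nu}\le Cn^{-3/2}$. Since $\sigma_j\le1$ and $\sum n^{-9/8}<\infty$, Eq.~(\ref{schatten}) follows.

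On $[0,1]$ the function $f_\lambda$ is concave and vanishes at both ends. It obeys $0\le f_\lambda\le\lambda^2/8$ and $|f'_\lambda|\le\lambda^2e^{|\lambda|}/2$. Extend it by zero to the real line. By interlacing, a Hermitian rank-one perturbation of norm $\sigma$ moves the eigenvalues across nonoverlapping intervals of total length $\sigma$. It therefore changes $\Tr f_\lambda$ by at most
\[
\lambda^2\min(1,e^{|\lambda|}\sigma)\le\lambda^2e^{3|\lambda|/4}\sigma^{3/4}.
\]
Jensen's inequality in the eigenbasis of $\chi G\chi$ gives $\Tr f_\lambda(\chi G\chi)\ge\Tr\chi f_\lambda(G)$, and likewise for $\bar\chi$. For empty $D$, this implies
\[
0\le F(\lambda)\le\Tr f_\lambda(\chi G\chi+\bar\chi G\bar\chi)-\Tr f_\lambda(G).
\]
The two operators on the right differ by a matrix with nonzero eigenvalues $\pm\sigma_j$. Adding its rank-one parts one at a time and using Eq.~(\ref{schatten}) gives Eq.~(\ref{rough}). Each site of $D$ changes $F$ by at most $C\lambda^2$, again by interlacing. $\square$

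\medskip
\emph{Proof of Theorem 1.} We have $\Omega\le C\lambda^2$ and $|\Lambda|\le C\ln L$. Given $\lambda\ne0$, apply Eqs.~(\ref{fine}) and (\ref{rough}) to an auxiliary ring with equally spaced cuts. Choose its length so that the error in Eq.~(\ref{fine}) is below $\lambda^2$. The logarithm of this length need not exceed $C(1+|\lambda|+|\ln|\lambda||)$. Hence
\begin{equation}
|b(\lambda)|\le C\lambda^2e^{3|\lambda|/4}\big(1+|\lambda|+|\ln|\lambda||\big).
\label{bbound}
\end{equation}
The function $b(\lambda)$ is a pointwise limit of continuous functions, so $b=\int b(\lambda)\,d\lambda/[4\sinh^2(\lambda/2)]$ exists.

Choose $0<\epsilon'\le\gamma/4$ so that $Kd^{-\gamma}\le Cd^{-\gamma/2}$ for $|\lambda|\le\epsilon'\ln d$. Now integrate $F-\Omega\Lambda-b(\lambda)$ with the weight in Eq.~(\ref{rep}). By Eq.~(\ref{fine}), the range $d^{-\epsilon'}\le|\lambda|\le\epsilon'\ln d$ contributes $O(d^{-\gamma/4})$. By Eqs.~(\ref{rough}) and (\ref{bbound}), smaller $|\lambda|$ contribute $O(d^{-\epsilon'}\ln L)$, and larger $|\lambda|$ contribute $O(d^{-\epsilon'/5}\ln L)$. This proves Eq.~(\ref{main}) with $\epsilon=\epsilon'/5$. $\square$

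\bigskip
\emph{Open Ladders.} Let $\mathcal H(k)=\mathcal H_0+\mathcal H_1\cos k$, with no pairing. The Hermitian matrices $\mathcal H_0$ and $\mathcal H_1$ are arbitrary and need not commute. The open ladder with rungs $1,\dots,L$ is the odd sector, under the reflection $J:x\mapsto-x$, of an untwisted ring with $2L+2$ rungs. We again assume that its ground state is unique. Since $P$ is even, $0$ and $\pi$ are not in $\Gamma$.

Let $\tilde\cA$ be the union of $\cA$ and its mirror image. If $X$ reaches an open end, we also include the legs $Y$ of the adjacent fixed rung, $0$ or $L+1$. Let $w\in\{0,1,2\}$ be the number of ends reached.

\medskip
\textbf{Theorem 2.} \emph{Let $\tilde S$ be the right side of Eq.~(\ref{main}) for $\tilde\cA$ on the doubled ring, and let $d$ be the smallest distance between its cuts. Then}
\begin{equation}
S=\tfrac12\tilde S-\frac w4\,\tr\big[h(G(0))+h(G(\pi))\big]+O(d^{-\epsilon}\ln L).
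\label{open}
\end{equation}

\emph{Proof.} All operators below act on the doubled ring. We have $S=\frac12\Tr(1-J)h(P_{\tilde\cA})$, so only the term containing $J$ is new.

For any symbol $g$,
\begin{equation}
\Tr J\chi g=\frac w2\,\tr[g(0)+g(\pi)]+O(K/d).
\label{mirror}
\end{equation}
To see this, write $g=g_++g_-e^{ik}+(e^{2ik}-1)\tilde g$, where $g_\pm=[g(0)\pm g(\pi)]/2$. The function $\tilde g$ is bounded by $K$ and has variation at most $K$. The left side of Eq.~(\ref{mirror}) sums the kernel of $g$ at $2x$ over the rungs $x$ of the doubled region. The part $g_+$ gives the stated term, and $g_-$ gives zero. The last part telescopes to values of the kernel of $\tilde g$ at $2x$, with $x$ next to a cut. These are $O(K/d)$, because the mirror image of a cut is a different cut.

Now reuse the path $\Phi_\tau$. Write $k_{\bar r}=-k_r$, so that $\bar r\ne r$, and choose $\psi_{\bar r}(k)=\psi_r(-k)$. Let $\Pi$ fix copy 0 and exchange the copies $r$ and $\bar r$. Then $J\Pi$ commutes with $\chi$ and with every $\Phi_\tau$. By Eq.~(\ref{W}),
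\[
\partial_\tau\Tr J\Pi\ln T(\Phi_\tau)=2\,\mathrm{Re}\,\Tr J\Pi(\chi\Xi\chi+W).
\]
The term with $W$ involves only the entries $W(-x,x)$. If $x$ is within $\rho$ of a cut, then $-x$ is outside the window of that cut, and Lemma 1 bounds the entry by $K\rho d^{-\gamma}$. The remaining columns are estimated as in Lemma 2. So this term is $O(Kd^{-\gamma})$.

At $k=0$ and $k=\pi$, the matrix $\Pi$ commutes with $\Phi_\tau(k)$. By Eq.~(\ref{mirror}), the term with $\chi\Xi\chi$ therefore equals $\frac w2\sum_{k=0,\pi}\partial_\tau\tr\Pi\ln\Phi_\tau(k)+O(K/d)$. At $\tau=2$ the logarithms are block diagonal and vanish on copy 0, so all their traces with $\Pi$ vanish. Integrating back to $\tau=0$ gives
\[
\Tr J\ln T(\phi)=\frac w2\sum_{k=0,\pi}\tr\ln\phi(k)+O(Kd^{-\gamma}).
\]

The extra sites add $\Tr J\ln\Sigma$, by the Schur formula in each parity sector. This is $O(Kd^{-\gamma})$, because $J$ fixes none of the blocks in Eq.~(\ref{schur}). They change $\Tr JP_{\tilde\cA}$ by $O(1/d)$. Applying Eq.~(\ref{mirror}) also to $G$, we obtain
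\[
F_J(\lambda):=\Tr Jf_\lambda(P_{\tilde\cA})-\frac w2\sum_{k=0,\pi}\tr f_\lambda(G(k))=O(Kd^{-\gamma}).
\]

The function $F_J$ also obeys Eq.~(\ref{rough}). Indeed, by Jensen's inequality the trace of $f_\lambda(\chi G\chi)-\chi f_\lambda(G)\chi$ is nonnegative in each parity sector. The sum of the two traces obeys Eq.~(\ref{rough}), and hence so does their difference. Moreover,
\[
|\Tr J\chi f_\lambda(G)|\le \frac{C\lambda^2}{L}\sum_k\Big|\sum_{x}\chi(x)e^{2ikx}\Big|\le C\lambda^2\ln L ,
\]
and the extra sites contribute $O(\lambda^2)$ by interlacing. Integrating over $\lambda$ as in Theorem 1 completes the proof. $\square$

\bigskip
\emph{Corner Blocks.} Let $Y$ contain all the legs. Then $G=P$ is a projection, so $s_L$ and the second term of Eq.~(\ref{open}) vanish. The two limits of $P$ at each jump commute. Hence exactly $2N_{gl}$ of the $z_{r,i}$ equal $e^{\pm\lambda}$, and the others equal 1. Since $\int\lambda^2d\lambda/\sinh^2(\lambda/2)=8\pi^2/3$, Eq.~(\ref{kappa}) gives $\kappa=N_{gl}/3$.

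The first $\ell$ sites form $n=[\ell/N]$ complete rungs and a pattern that depends only on $\ell\bmod N$. With $d=\min(n,L-n)$, Theorems 1 and 2 give
\begin{equation}
S(\ell)=\frac{cN_{gl}}{3\eta_x}\ln\frac{\sin(\pi\ell/NL)}{\sin(\pi/L)}+\beta(\ell)+O(d^{-\epsilon}\ln L).
\label{corner}
\end{equation}
The function $\beta$ has period $N$ and does not depend on $L$.

Suppose that the ladder is invariant under a rotation by $180^\circ$, as are the hopping ladders of Ref.~\cite{XR}. Purity of the ground state then gives $S(\ell)=S(NL-\ell)$, so $\beta$ is even. An even function of period $N$ is a constant plus $\sum_{j=1}^{[N/2]}a_j\cos(2\pi\ell j/N)$. This proves Eq.~(\ref{conj}) for each fixed $N$.

The combination $AN+B$ should be read as a single $N$-dependent constant. To see why, take one hopping chain with Fermi momentum $k_F$, and let $L\to\infty$ in Eq.~(\ref{fine}). The Fisher--Hartwig theorem \cite{Basor} states that $F(\lambda)-(\lambda^2/2\pi^2)\ln(2n\sin k_F)$ then has a limit as $n\to\infty$, independent of $k_F$. Hence $b=\frac13\ln(2\sin k_F)+\Upsilon$, with a numerical constant $\Upsilon$, as found by Jin and Korepin \cite{JK}. The half-filled hopping ladder with periodic legs and open rungs splits into chains with $k_F=\pi j/(N+1)$, $j=1,\dots,N$. Since $\prod_j2\sin[\pi j/(N+1)]=N+1$, we get
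\[
\beta(0)=N\Upsilon+\tfrac13\ln(N+1),
\]
which is not linear in $N$.

\bigskip
\emph{Immersed Blocks.} For a rectangle of $n$ rungs on the legs $Y$ of a periodic ladder, Theorem 1 reads
\[
S=c\,[\,s_Ln+\kappa\ln\Delta(n)+b\,]+O(d^{-\epsilon}\ln L).
\]
In an open ladder, for a rectangle with cuts $x_1<x_2$ far from both ends, Theorem 2 replaces the logarithm by
\[
\ln\frac{\tilde\Delta(x_2-x_1)\sqrt{\tilde\Delta(2x_1)\tilde\Delta(2x_2)}}{\tilde\Delta(x_1+x_2)},
\]
where $\tilde\Delta$ is the chord of the doubled ring. In both cases, the prefactor asked for in Ref.~\cite{XR} is $c\kappa$. At most $2N_{gl}$ of the $z_{r,i}$ differ from 1, and $|\ln z_{r,i}|\le|\lambda|$. Therefore $0\le\kappa\le N_{gl}/3$.

We now evaluate $\kappa$ for the hopping ladder with open rungs. Its branches are $-2\cos k-2\cos[\pi j/(N+1)]-\mu$, for $j=1,\dots,N$. The overlaps of the transverse modes on $Y$,
\[
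Q_{ij}=\frac2{N+1}\sum_{y\in Y}\sin\frac{\pi iy}{N+1}\sin\frac{\pi jy}{N+1},
\]
form an orthogonal projection. Let $Z_j(\lambda)$ be the leading $j\times j$ minor of $e^{\lambda Q}=1+(e^\lambda-1)Q$, with $Z_0=1$. If the first $j$ modes are filled at momentum $k$, then $\det\phi(k)=Z_j$ by Sylvester's identity. A gapless branch $j$ produces two jumps of rank one. At each of them, the only nontrivial eigenvalue is $z=(Z_j/Z_{j-1})^{\pm1}$. Thus
\begin{equation}
\kappa=\sum_{j\ \mathrm{gapless}}\kappa_j,\qquad
\kappa_j=\frac1{8\pi^2}\int_{-\infty}^\infty\frac{\ln^2(Z_j/Z_{j-1})}{\sinh^2(\lambda/2)}\,d\lambda .
\label{kj}
\end{equation}

For example, the middle leg of the half-filled three-leg ladder has $Z_1=Z_2=(1+e^\lambda)/2$ and $Z_3=e^\lambda$. The substitution $t=\tanh(\lambda/2)$ gives
\[
\kappa=\frac16+\frac1{4\pi^2}\int_0^1\frac{\ln^2(1-t^2)}{t^2}\,dt=\frac14-\frac{\ln^22}{\pi^2}\approx0.2013 .
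\]
This agrees with the coefficient $0.100660$ per pair of such jumps found for an infinite chain in Ref.~\cite{Ares14}. So for an immersed block, $c$ and $N_{gl}$ do not fix the prefactor. A simple law reappears in wide ladders.

\medskip
\textbf{Theorem 3.} \emph{Let $Y$ consist of $M$ adjacent legs of this ladder. As $N_{gl}\to\infty$,}
\begin{equation}
\kappa=\frac{N_{gl}}3\Big[\Big(\frac MN\Big)^2+o(1)\Big],
\label{wide}
\end{equation}
\emph{uniformly in $N$, $M$, $\mu$ and the position of $Y$.}

\emph{Proof.} We have $0\le\kappa_j\le1/3$. By Eq.~(\ref{kj}), it therefore suffices to show that $\kappa_j-\frac13(M/N)^2\to0$ along every sequence with $j\to\infty$ and $N-j\to\infty$. Pass to a subsequence on which the ends of $Y$, divided by $N$, tend to $y_1\le y_2$.

Write $Q_{ii'}=\xi(i-i')-\xi(i+i')$, where $\xi(n)=(N+1)^{-1}\sum_{y\in Y}\cos[\pi ny/(N+1)]$. A geometric sum gives $|\xi(n)|\le1/\min(n,2N+2-n)$ for $0<n<2N+2$. So $\xi(i+i')\to0$ when $i$ and $i'$ stay at fixed distances from $j$. For fixed $n$, $\xi(n)$ tends to the $n$th Fourier coefficient of the indicator function $1_I$ of $I=\{\pi y_1\le|k|\le\pi y_2\}$.

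Relabel mode $i$ by $j-i$, and extend $Q$ by zero to all integer labels. Then $Q$ converges weakly to the convolution operator with symbol $1_I$. All these operators are projections, so the convergence is strong. The compressions of $e^{\lambda Q}$ to the nonnegative labels then converge strongly to the Toeplitz operator with symbol $e^{\lambda1_I}$. They are bounded below by $e^{-|\lambda|}$, so their inverses also converge strongly.

By Cramer's rule, the $(0,0)$ entry of the inverse is $Z_{j-1}/Z_j$. For a Toeplitz operator whose scalar symbol $g$ lies between two positive constants, Szeg\H{o}'s formula \cite{BS} gives this entry as $\exp[-\frac1{2\pi}\int\ln g\,dk]$. Hence $\ln(Z_j/Z_{j-1})\to\lambda(y_2-y_1)$. Since $|\ln(Z_j/Z_{j-1})|\le|\lambda|$, dominated convergence in Eq.~(\ref{kj}) gives $\kappa_j\to(y_2-y_1)^2/3$. $\square$

\medskip
At half filling $N_{gl}=N$, so $\kappa\simeq M^2/3N$ at fixed $M/N$. Here the length of the block is sent to infinity before the width. The result is quadratic in $M$, whereas the two-dimensional Widom coefficient \cite{fermi,LSS} is linear in the sides of the block. For immersed blocks, the ladder prefactor therefore cannot simply be extrapolated to two dimensions.

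\bigskip
\emph{Conclusions.} We have proved a finite-size expansion of the EE of free-fermion ladders, Eqs.~(\ref{main}) and (\ref{open}), including the constant term. For corner blocks it gives the law conjectured by Xavier and Ramos. The cosine terms of that law arise from the incomplete rung. For immersed blocks the dependence on the chord length is unchanged, and the prefactor is given by Eq.~(\ref{kappa}). In wide hopping ladders, the corner value is multiplied by the square of the fraction of legs covered.

Our proofs use a Gaussian ground state, so Eq.~(\ref{conj}) remains a conjecture for the Heisenberg and Ising spin ladders. We have also kept the chemical potential fixed and excluded degenerate ground states. The exponent $\epsilon$ is not optimized, and the error in Eq.~(\ref{main}) is not uniform in $N$. A uniform estimate would describe the crossover from Eq.~(\ref{wide}) to the two-dimensional regime.

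\end{document}
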